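\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}

\newcommand\bC{\mathbb C}
\newcommand\bH{\mathbb H}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\rA{\mathrm A}
\newcommand\rD{\mathrm D}
\newcommand\rE{\mathrm E}
\newcommand\rJ{\mathrm J}
\newcommand\rL{\mathrm L}
\newcommand\rM{\mathrm M}
\newcommand\rO{\mathrm O}
\newcommand\rU{\mathrm U}
\newcommand\PE{\mathrm{PE}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\SU{\mathrm{SU}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\ev{\mathrm{ev}}
\newcommand\odd{\mathrm{odd}}
\newcommand\fa{\mathfrak a}
\newcommand\fe{\mathfrak e}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
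\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\fu{\mathfrak u}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\Fer{Fer}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}

\title{Supersymmetry beyond the Suzuki chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide, for every simply connected WZW algebra other than $\rE_{8,2}$, whether it is the bosonic subalgebra of an $N{=}1$ SVOA with no free fermions. Contrary to a conjecture of Johnson-Freyd, $\rE_{7,2}$ occurs: we construct a superconformal vector whose automorphism group is the Mathieu group $\rM_{21}$. We also find that his classification outside type $\rE$ misses one infinite family and two exceptional examples. We prove their uniqueness and compute their automorphism groups. The case $\rE_{8,2}$ remains open, but we reduce it to a single strict inequality.
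\end{abstract}
\maketitle

\section{Introduction}

Our main result corrects and extends the classification in \cite{JF}.

\begin{theorem}
Let $G_k\neq\rE_{8,2}$ be a nontrivial simply connected WZW algebra. There is an $N{=}1$ SVOA $V$ with no free fermions and with $V_\ev=G_k$ if and only if $G_k$ is either one of the algebras
\begin{gather*}
\Spin(m)_3,\quad \Spin(m)_1^3\quad(m\geq3),\quad \Sp(2{\times}3)_2,\quad \Sp(2{\times}3)_1^2,\quad \SU(6)_2,\quad \Sp(2{\times}6)_1,\quad \SU(6)_1^2,\\
\Spin(12)_2,\quad \SU(12)_1,\quad \Spin(12)_1^2,\quad \Spin(16)_1\times\Spin(8)_1,\quad \Spin(24)_1,\quad \rE_{7,1}^2
\end{gather*}
realized in \cite{JF}, or one of the following:
$$\begin{array}{l|l|l|l}
V_\ev & \dim V_{3/2} & c & \Aut_{N{=}1}(V)\\ \hline &&&\\[-9pt]
\Spin(m+1)_2\times\Spin(m)_1,\ \ m\geq4 & \frac{m^2(m+3)}2 & \frac{3m}2 & 2^m.S_{m+1}\\[3pt]
\Sp(2{\times}4)_1\times\Spin(6)_1 & 252 & 9 & 2^6.(\rU_4(2){:}2)\\[3pt]
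\SU(8)_1\times\Spin(7)_1 & 490 & 10\frac12 & 2^7.\Sp_6(2)\\[3pt]
\rE_{7,2} & 1463 & 13\frac3{10} & \rM_{21}
\end{array}$$
In the first three rows, $V$ is unique up to isomorphism. In the last row, the group is that of the $N{=}1$ structure constructed in \S\ref{exist.e7}. Every $G_k$, including $\rE_{8,2}$, is the even subalgebra of at most finitely many such $V$, up to isomorphism.
\end{theorem}

The last row disproves the conjecture in \cite{JF} that $\rE_{7,2}$ does not occur. The first three rows satisfy the hypotheses of the main theorem of \cite{JF} but are absent from its conclusion; we locate the gap in \S\ref{exist.roots}. The individual existence and uniqueness proofs of \cite{JF} are not affected by it.

Two things are not settled here. We do not decide whether $\rE_{8,2}$ occurs, and we do not count the $N{=}1$ structures for $\rE_{7,2}$ or $\rE_{7,1}^2$.

We use the conventions of \cite{JF}. All SVOAs are unitary and of CFT type. Their $L_0$-grading is called \emph{spin}, and a \emph{free fermion} is a field of spin $\frac12$. The \emph{simply connected WZW algebra} $G_k$ is the simple affine VOA of a compact simply connected group $G$ at positive integral level $k$. The compact group of type $\mathrm C_m$ is $\Sp(2{\times}m)$, and for small spin groups we set $\Spin(3)_k=\SU(2)_{2k}$ and $\Spin(4)_k=\SU(2)_k^2$. An \emph{$N{=}1$ structure}, or \emph{superconformal vector}, is a real (that is, self-adjoint) field $\tau$ of spin $\frac32$ with
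$$\tau(z)\tau(0)\sim\frac{\frac23c}{z^3}+\frac{2\nu(0)}z,$$
where $\nu$ is the conformal vector. The automorphism group of $V$ is $\Aut_{N{=}0}(V)$, and the stabilizer of $\tau$ in it is $\Aut_{N{=}1}(V)$. For finite groups, $A.B$ denotes an extension which may or may not split, and $\rM_{21}=\rL_3(4)=\mathrm{PSL}_3(\mathbb F_4)$ has order $20160$.

The closest earlier work on $\rE_{7,2}$ that we know of, besides \cite{JF}, is by Bae and Lee \cite{BL}. They checked that the fermionized $\rE_{7,2}$ and $\rE_{8,2}$ models, and also a model built from $\SU(8)_2$, satisfy several necessary conditions for supersymmetry. Those conditions concern characters and conformal dimensions, and do not produce a superconformal vector.

Our construction adapts the method of \cite{JF}, which looks for a finite group that fixes a line of spin-$\frac32$ fields and is irreducible on $\operatorname{Lie}(G)$. We use a group that has three irreducible summands on $\fe_7$ and fixes a three-dimensional space of spin-$\frac32$ fields. That space is a copy of the imaginary quaternions, and for a suitable basis $I,J,K$ the superconformal vector is a multiple of $I+\sqrt{18}\,J$. The other new examples are $\bZ_2$-fixed subalgebras of the standard supersymmetric lattice SVOAs \cite{HK}. That construction is not new: for the $\rE_8$ lattice it is a step in Duncan's work on the Conway module \cite{Duncan}. What we add is that it accounts for all examples with a suitable $\Spin(m)_1$ factor.

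Section~\ref{sec.list} shows that no other even subalgebras can occur. Section~\ref{sec.exist} constructs the new $N{=}1$ structures. Section~\ref{sec.unique} proves finiteness and uniqueness and computes the automorphism groups. Section~\ref{sec.e8} discusses $\rE_{8,2}$.

\section{The possible even subalgebras}\label{sec.list}

Throughout, $V$ is an SVOA with $V_{1/2}=0$ and $V_\ev=G_k$. We first restate the superconformal equation in terms of the action of $G$ (\S\ref{subsec.criterion}), and then go through the possibilities for $V_\odd$ (\S\S\ref{subsec.anyons}--\ref{subsec.rest}).

\subsection{The superconformal equation}\label{subsec.criterion}

Let $R\subset V_{3/2}$ be the space of real fields. The Hermitian form of $V$ restricts to the Euclidean inner product $(\sigma,\tau)\mathbf 1=\sigma_{(2)}\tau$ on $R$. The compact Lie algebra $\fg\subset V_1$ acts on $R$ by skew operators $X\tau=X_{(0)}\tau$. It carries the positive definite form $\kappa(X,X')\mathbf 1=-X_{(1)}X'$.

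Since $V_{1/2}=0$, every field of spin $\frac32$ is primary. For $\sigma,\tau\in R$ and $B\in V_2$, skew-symmetry gives
\begin{equation}\label{eq.skew}
\tau_{(1)}\tau=0,\qquad \sigma_{(0)}\tau=\tau_{(0)}\sigma-\partial(\tau_{(1)}\sigma),\qquad \tau_{(1)}B=B_{(1)}\tau.
\end{equation}
The adjoint of $\tau_{(0)}$ is $\tau_{(1)}$, and so
\begin{equation}\label{eq.adj}
(B,\tau_{(0)}\sigma)=(B_{(1)}\tau,\sigma).
\end{equation}
In particular $(\nu,\tau_{(0)}\tau)=\frac32\|\tau\|^2$. Since $\|\nu\|^2=\frac c2$, the equation $\tau_{(0)}\tau=2\nu$ forces $\|\tau\|^2=\frac23c$. Thus this one equation says that $\tau$ is superconformal.

The next lemma is a general form of criteria used for particular SVOAs in \cite{Duncan,HM}.

\begin{lemma}
A field $\tau\in R$ is superconformal if and only if $(X\tau,X'\tau)=2\kappa(X,X')$ for all $X,X'\in\fg$.
\end{lemma}

\begin{proof}
The space $V_2$ is spanned by the fields $X_{(-1)}X'$ and $\partial X$. By unitarity, $B\in V_2$ is therefore determined by the scalars $X'_{(1)}X_{(1)}B$ and $X_{(2)}B$. For $B=2\nu$ these are $-2\kappa(X,X')$ and $0$.

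Positive modes of currents kill $V_{3/2}$, so $[X_{(m)},\sigma_{(n)}]=(X\sigma)_{(m+n)}$ for $\sigma\in V_{3/2}$. Hence for $B=\tau_{(0)}\tau$ the two scalars are $(X'X\tau,\tau)=-(X\tau,X'\tau)$ and $(X\tau,\tau)=0$.
\end{proof}

In particular, if $\tau$ is superconformal then $X\mapsto X\tau$ is injective, and $\Aut_{N{=}1}(V)$ is finite. Being finite and stable under the Cartan involution, this group lies in the compact form of $\Aut_{N{=}0}(V)$.

\subsection{Abelian anyons of order two}\label{subsec.anyons}

We recall the following from \cite[\S2.1]{JF}. The odd part $V_\odd$ is an abelian anyon (a simple current) of order $2$ for $G_k$. Conversely, if $M$ is such an anyon and its conformal dimension $h$ lies in $\frac12\bZ$, then $G_k\oplus M$ has the structure of a simple SVOA, unique up to isomorphism \cite{Carnahan}. It is bosonic when $h\in\bZ$. For simple $G$, the abelian anyons of order $2$ are as follows \cite{Fuchs,Li}:
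$$\begin{array}{l|cccccc}
G_k & \SU(2r)_k & \Sp(2{\times}r)_k & \Spin(m)_k,\text{ vector} & \Spin(4r)_k,\text{ spinor} & \rE_{7,k} & \rE_{8,2}\\ \hline
h & kr/4 & kr/4 & k/2 & kr/4 & 3k/4 & 3/2
\end{array}$$

For the rest of this section, suppose that $V$ has a superconformal vector $\tau$. Write $G_k$ as a product of simple factors, and correspondingly $V_\odd=M_1\boxtimes M_2\boxtimes\cdots$. No $M_i$ is the vacuum module, since no nonzero current kills $\tau$. So the conformal dimensions $h_i$ of the $M_i$ are positive multiples of $\frac14$ with sum $\frac32$. Either some subfamily of the $h_i$ has sum $\frac12$, or the family is one of
\begin{equation}\label{eq.rest}
\textstyle(\frac32),\qquad(\frac34,\frac34),\qquad(\frac14,\frac54).
\end{equation}

\subsection{Algebras with a $\Spin(m)_1$ factor}\label{subsec.spinfactor}

Let $\Lambda$ be an irreducible simply laced root lattice of rank $m$. Its lattice VOA $V_\Lambda$ is the corresponding WZW algebra at level $1$. Let $\theta$ be a Chevalley involution of $V_\Lambda$, acting by $-1$ on the Cartan subalgebra. Let $\Fer(m)$ be generated by orthonormal free fermions $\psi_1,\dots,\psi_m$, with parity automorphism $(-1)^f$. Put
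$$V(\Lambda)=\bigl(\Fer(m)\otimes V_\Lambda\bigr)^{(-1)^f\otimes\theta},\qquad \tau_\Lambda=\sum_i\psi_i\otimes H_i,$$
where $H_1,\dots,H_m$ is an orthonormal basis of real Cartan currents.

\begin{proposition}
If some subfamily of the $h_i$ has sum $\frac12$, then $(V,\tau)\cong(V(\Lambda),\tau_\Lambda)$ for some $\Lambda$ of rank $m\geq3$.
\end{proposition}

\begin{proof}
The subfamily consists of one factor with $h=\frac12$ or of two copies of $\SU(2)_1$. By the table, the exceptional isomorphisms, and triality, these factors form $\Spin(m)_1=\Fer(m)_\ev$ for some $m\geq3$, with anyon $\Fer(m)_\odd$.

The other factors form a WZW algebra $K_\ell$ with an abelian anyon $P$ of conformal dimension $1$. Let $U=K_\ell\oplus P$ be the bosonic extension, and let $\theta$ be its involution acting by $-1$ on $P$. By uniqueness of simple current extensions, $V\cong(\Fer(m)\otimes U)^{(-1)^f\otimes\theta}$.

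The simple VOA $U$ is generated by the complex Lie algebra $\fu=U_1=\fk\oplus\fp$, where $\fp=P_1$ is a nontrivial irreducible $\fk$-module. The invariant form $(H,H')\mathbf1=H_{(1)}H'$ on $\fu$ is nondegenerate. The radical of $\fu$ is $\theta$-stable and meets $\fk$ trivially, so it is $0$ or $\fp$. It is not $\fp$, because $([\fp,\fp],\fk)=(\fp,[\fp,\fk])\neq0$. Thus $\fu$ is semisimple.

We have $\tau=\sum_i\psi_i\otimes H_i$ for some $H_i\in\fp$, and Wick's theorem gives
\begin{equation}\label{eq.wick}
\tau_{(0)}\tau=\sum_{i,j}(H_i,H_j)\,(\partial\psi_i)\psi_j\otimes\mathbf1+\sum_{i,j}\psi_i\psi_j\otimes[H_i,H_j]+\mathbf1\otimes\sum_i(H_i)_{(-1)}H_i.
\end{equation}
This equals $2\nu=\sum_i(\partial\psi_i)\psi_i\otimes\mathbf 1+\mathbf 1\otimes2\nu_U$ exactly when the $H_i$ are orthonormal, commute, and satisfy $\sum_i(H_i)_{(-1)}H_i=2\nu_U$. Let $\fa$ be their span. For $X\in\fu$, the identity $L_0X=X$ now reads
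$$X=\frac12\sum_i[H_i,[H_i,X]]+\sum_i(H_i,X)H_i.$$
If $X$ normalizes $\fa$, the first sum vanishes and $X\in\fa$. Hence $\fa$ is a Cartan subalgebra. Taking $X$ to be a root vector shows that every root has norm $2$. So $\fu$ is simply laced of rank $m$, and $U$ has level $1$.

Since $\theta=-1$ on $\fa$, each simple ideal of $\fu$ is $\theta$-stable and meets $\fp$ nontrivially. As $\fp$ is irreducible, $\fu$ is simple. Finally, all automorphisms of $\fu$ acting by $-1$ on $\fa$ are conjugate under the maximal torus, and all orthonormal bases of $\fa$ are related by $\rO(m)=\Aut(\Fer(m))$.
\end{proof}

\subsection{The remaining algebras}\label{subsec.rest}

For the three families in \eqref{eq.rest} we follow \cite[\S2]{JF}. With a single factor, the table gives
$$\Spin(m)_3,\ \ \Sp(2{\times}3)_2,\ \ \SU(6)_2,\ \ \Spin(12)_2,\ \ \Sp(2{\times}6)_1,\ \ \SU(12)_1,\ \ \Spin(24)_1,\ \ \rE_{7,2},\ \ \rE_{8,2}.$$

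With two factors, $h_1-h_2$ is an integer, so $(M_1\boxtimes\mathrm{vac})\oplus(\mathrm{vac}\boxtimes M_2)$ is a Ramond-sector module for $V$. The zero mode of $\tau$ exchanges the two summands and squares to $L_0-\frac c{24}$. Hence their $L_0$-eigenspaces have equal dimensions, except possibly at the eigenvalue $\frac c{24}$.

For $(\frac14,\frac54)$ this forces $c=6$. But the first factor is $\SU(2)_1$, and the second is $\SU(2)_5$, $\Sp(2{\times}5)_1$, $\SU(10)_1$, or $\Spin(20)_1$. These give $c=\frac{22}7$, $\frac{62}7$, $10$, or $11$, so the case does not occur.

For $(\frac34,\frac34)$, each factor is one of $\SU(2)_3$, $\Sp(2{\times}3)_1$, $\SU(6)_1$, $\Spin(12)_1$, $\rE_{7,1}$. The lowest eigenspaces of their anyons have dimensions $4,14,20,32,56$. Since $c\leq14$, we have $\frac c{24}\neq\frac34$, and so the two factors are isomorphic.

Since $\SU(2)_3^2=\Spin(4)_3$, every algebra found in this subsection is either $\rE_{8,2}$ or listed in the Theorem. The ``only if'' part of the Theorem will follow once we identify $V(\Lambda)_\ev$.

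\section{Constructing the new $N{=}1$ structures}\label{sec.exist}

Existence for the first list in the Theorem is proved in Sections~3 and~6 of \cite{JF}. Here we treat the four rows of the table.

\subsection{Existence for the root lattice examples}\label{exist.roots}

By \eqref{eq.wick}, $\tau_\Lambda$ is superconformal for every $\Lambda$. The automorphism $(-1)^f\otimes\theta$ negates each $\psi_i$, so $V(\Lambda)$ has no free fermions. Its even part is $\Spin(m)_1\otimes V_\Lambda^\theta$.

Write $(V_\Lambda)_1=\fk\oplus\fp$ for the eigenspaces of $\theta$. This is the complexified Cartan decomposition of the split real form. The WZW algebra $K_\ell$ generated by $\fk$ and the module $\fp$ are:
$$\begin{array}{l|ccccc}
\Lambda & \rA_m & \rD_m & \rE_6 & \rE_7 & \rE_8\\ \hline
K_\ell & \Spin(m+1)_2 & \Spin(m)_1^2 & \Sp(2{\times}4)_1 & \SU(8)_1 & \Spin(16)_1\\
\fp & \Sym^2(\mathbf{m{+}1})\ominus\mathbf1 & \mathbf m\boxtimes\mathbf m & \mathbf{42} & \mathbf{70} & \mathbf{128}
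\end{array}$$

It is known that $V_\Lambda^\theta=K_\ell$ for $m\geq3$; here is a short argument. In each column, $\fp$ is the lowest eigenspace of an abelian $K_\ell$-anyon $P$ of order $2$ and conformal dimension $1$. The extension $K_\ell\oplus P$ is a simple VOA generated by its spin-$1$ fields $\fk\oplus\fp$. After rescaling $\fp$, its invariant form agrees with that of $(V_\Lambda)_1$. Then so does its bracket, because $[\fp,\fp]$ is determined by $[\fk,\fp]$ and the form. Hence $K_\ell\oplus P\cong V_\Lambda$, compatibly with $\theta$.

The lattices $\rD_m$ (including $\rD_3=\rA_3$) and $\rE_8$ give $\Spin(m)_1^3$ and $\Spin(16)_1\times\Spin(8)_1$. The other lattices give the first three rows of the table, with $\dim V_{3/2}=m\dim\fp$ and $c=\frac{3m}2$.

This also shows where these examples were lost in \cite[\S2.3]{JF}. The anyon of $\SU(8)_1$ is missing from the table there. The other two rows are discarded on the grounds that a certain Ramond character is not constant. That character is proportional to
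$$\prod_{n\geq1}(1+q^n)^m\cdot\prod_{n\geq1}(1+q^n)^{-\operatorname{rank}\Lambda}\cdot q^{(m-\operatorname{rank}\Lambda)/24},$$
which is constant when $m=\operatorname{rank}\Lambda$.

\subsection{A Mathieu subgroup of $\PE_7$}\label{subsec.m21}

There is a standard map $\SU(8)\to\rE_7$ with kernel $\{\pm1\}$, under which
$$\mathbf{56}=\Alt^2(\mathbf8)\oplus\overline{\Alt^2(\mathbf8)},\qquad \fe_7=\mathfrak{su}(8)\oplus\fp,\qquad \fp\otimes\bC=\Alt^4(\mathbf8).$$
Here $\fe_7$ is the compact form, and $\fp$ exchanges the two summands of $\mathbf{56}$. The scalar $i\in\SU(8)$ maps to the central element of $\rE_7$. The scalar $e^{2\pi i/8}$ maps to the operator $I=(i,-i)$ on $\mathbf{56}$, which commutes with $\mathfrak{su}(8)$ and anticommutes with $\fp$.

The fourfold cover $\tilde S=4_1.\rL_3(4)$ has a faithful irreducible character $\chi$ of degree $8$ \cite{ATLAS}; see also \cite[Table~I]{BNRT}. This embeds $\tilde S$ into $\SU(8)$, and so embeds $S=\rM_{21}$ into the adjoint group $\PE_7$. The existence of such a subgroup is well known \cite{GR}.

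\begin{lemma}
The $\tilde S$-module $\Alt^2(\mathbf8)$ is irreducible of real type. As an $S$-module,
$$\fe_7=U_0\oplus U_1\oplus U_2,\qquad U_0=\mathfrak{su}(8),\qquad U_1\oplus U_2=\fp,$$
where the $U_j$ are absolutely irreducible and pairwise nonisomorphic, of dimensions $63,35,35$.
\end{lemma}

\begin{proof}
Put $\gamma=\frac{1+\sqrt5}2$ and $\gamma'=\frac{1-\sqrt5}2$. The values of $\chi$ on suitable lifts of the classes of $S$ are given below \cite{ATLAS}. The lifts of even order have characteristic polynomials $(t^2-1)^4$, $(t^4+1)^2$, $(t^4+1)^2$, $(t^4-1)^2$, in the order listed. The other rows follow from these data.
$$\begin{array}{l|rrrrrrrrrr}
\text{order in }S & 1&2&3&4&4&4&5&5&7&7\\
\text{centralizer order} & 20160&64&9&16&16&16&5&5&7&7\\ \hline
\chi & 8&0&-1&0&0&0&\gamma&\gamma'&1&1\\
|\chi|^2-1 & 63&-1&0&-1&-1&-1&\gamma&\gamma'&0&0\\
\Alt^2\chi & 28&-4&1&0&0&0&\gamma&\gamma'&0&0\\
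g\mapsto\Alt^2\chi(g^2) & 28&28&1&4&4&-4&\gamma'&\gamma&0&0\\
\Alt^4\chi & 70&6&-2&2&2&-2&0&0&0&0
\end{array}$$
The characters $|\chi|^2-1$ and $\Alt^2\chi$ have norm $1$. The Frobenius--Schur indicator of the latter is
$$\frac{28}{20160}+\frac{28}{64}+\frac19+\frac4{16}+\frac15=1.$$
The group $S$ has three real irreducible representations of degree $35$. Their characters take the value $3$ on involutions and on one class of order $4$, the value $-1$ on the other classes of order $3$ or $4$, and vanish on elements of order $5$ or $7$. So $\Alt^4\chi$ is the sum of two different ones.
\end{proof}

\subsection{Existence for $\rE_{7,2}$}\label{exist.e7}

Let $V$ be the extension of $\rE_{7,2}$ by its abelian anyon. The representation $\mathbf{56}$ is quaternionic, and $\Sym^2(\mathbf{56})=\mathbf{133}\oplus\mathbf{1463}$. So we may identify $R$ with the orthogonal complement of $\fe_7$ in $\mathfrak{sp}(2{\times}28)$, on which $\fe_7$ acts by commutators. Up to a positive factor, the inner product on $R$ is $\langle A,B\rangle=-\tr_{\mathbf{56}}(AB)$, and we take all norms in this subsection with respect to this form. By \S\ref{subsec.criterion}, it suffices to find $q\in R$ such that $\|[X,q]\|^2/\|X\|^2$ is a nonzero constant on $\fe_7\smallsetminus\{0\}$.

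By the Lemma of \S\ref{subsec.m21}, the quaternionic $\tilde S$-module $\mathbf{56}$ is $\bR^{28}\otimes_\bR\bH$ with $\bR^{28}$ absolutely irreducible. Its endomorphism algebra is therefore a copy of $\bH$. This algebra contains $I$, and we complete $I$ to a standard basis $I,J,K$ of $\operatorname{Im}\bH$. Imaginary quaternions are $S$-fixed elements of $\mathfrak{sp}(2{\times}28)$. Since $S$ has no fixed vectors in $\fe_7$, they lie in $R$. Write $J_\phi=\cos\phi\,J+\sin\phi\,K$.

\begin{proposition}
For some angle $\phi$, a positive multiple of $I+\sqrt{18}\,J_\phi$ is a superconformal vector.
\end{proposition}

\begin{proof}
Let $q\in\operatorname{Im}\bH$ satisfy $q^2=-1$. Then
\begin{equation}\label{eq.comm}
\|[X,q]\|^2=2\|X\|^2-2\langle X,qXq^{-1}\rangle.
\end{equation}
The bilinear form $\langle X,qX'q^{-1}\rangle$ on $\fe_7$ is $S$-invariant. By Schur's lemma the $U_j$ are orthogonal for it, and on $U_j$ it equals $\mu_j(q)\langle X,X'\rangle$ for some real number $\mu_j(q)$. We need to make these three numbers equal.

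Let $\varpi$ be the highest weight of $\mathbf{56}$, so that $\mathbf{1463}$ has highest weight $2\varpi$. We have $(\varpi,\varpi)=\frac32$ and $(\varpi,2\rho)=27$. Hence the Casimir eigenvalues on these two modules are $\frac{57}2$ and $60$. For an orthonormal basis $X_a$ of $\fe_7$, since $q$ is unitary, we get
$$\frac{\sum_a\|[X_a,q]\|^2}{\sum_a\|X_a\|^2}=\frac{60}{57/2}=2+\frac2{19}.$$
Comparing with \eqref{eq.comm} gives, for every $q$,
\begin{equation}\label{eq.sum}
63\mu_0(q)+35\mu_1(q)+35\mu_2(q)=-\frac{133}{19}=-7.
\end{equation}

Conjugation by $I$ is $+1$ on $U_0$ and $-1$ on $U_1\oplus U_2$. So $(\mu_0,\mu_1,\mu_2)(I)=(1,-1,-1)$. Moreover $J_{\phi+\pi/2}=IJ_\phi$, so replacing $\phi$ by $\phi+\frac\pi2$ preserves $\mu_0(J_\phi)$ and negates $\mu_1(J_\phi)$ and $\mu_2(J_\phi)$. Applying \eqref{eq.sum} at both angles, we find
\begin{equation}\label{eq.circle}
\mu_0(J_\phi)=-\tfrac19,\qquad\mu_1(J_\phi)+\mu_2(J_\phi)=0\qquad\text{for all }\phi.
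\end{equation}
The continuous function $\mu_1(J_\phi)$ takes opposite values at $\phi=0$ and $\phi=\frac\pi2$. So we can choose $\phi$ with $\mu_1(J_\phi)=\mu_2(J_\phi)=0$.

Now let $q=aI+bJ_\phi$ with $a^2+b^2=1$. Then
$$qXq^{-1}=a^2IXI^{-1}+b^2J_\phi XJ_\phi^{-1}-ab\,(IXJ_\phi+J_\phi XI).$$
If $X\in U_j$, then $X$ and the last term lie in opposite eigenspaces for conjugation by $I$, and so are orthogonal. Therefore
$$\mu_0(q)=a^2-\tfrac19b^2,\qquad\mu_1(q)=\mu_2(q)=-a^2.$$
For $a^2=\frac1{19}$ and $b^2=\frac{18}{19}$, all three equal $-\frac1{19}$. Thus $\|[X,q]\|^2=\frac{40}{19}\|X\|^2$ for every $X\in\fe_7$.
\end{proof}

\section{Uniqueness and automorphism groups}\label{sec.unique}

We first show that superconformal vectors do not deform (\S\ref{subsec.rigid}). We then treat the root lattice examples (\S\ref{unique.roots}) and $\rE_{7,2}$ (\S\ref{auto.e7}), which completes the proof of the Theorem.

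\subsection{Rigidity}\label{subsec.rigid}

\begin{proposition}
Let $\tau$ be superconformal. If $\sigma\in R$ solves the linearized equation $\sigma_{(0)}\tau+\tau_{(0)}\sigma=0$, then $\sigma=X\tau$ for a unique $X\in\fg$. Consequently, the superconformal vectors of $V$ form finitely many $G$-orbits.
\end{proposition}

\begin{proof}
Write $Q_r=\tau_{(r+1/2)}$. The Neveu--Schwarz relations include $\{Q_{1/2},Q_{-1/2}\}=2L_0$ and $[Q_{1/2},L_{-1}]=Q_{-1/2}$. Put $Z=Q_{1/2}\sigma\in V_1$. By \eqref{eq.skew}, the linearized equation says $2Q_{-1/2}\sigma=L_{-1}Z$. Apply $Q_{1/2}$ to both sides. Since $Q_{1/2}Z\in V_{1/2}=0$, we obtain
$$6\sigma-2Q_{-1/2}Z=Q_{-1/2}Z.$$
So $\sigma=\frac12\tau_{(0)}Z=-\frac12Z_{(0)}\tau$. Taking real parts gives $\sigma\in\fg\tau$. Uniqueness of $X$ was noted in \S\ref{subsec.criterion}.

It follows that $\tau'\mapsto\tau'_{(0)}\tau'$ is an immersion at $\tau$ when restricted to a slice normal to the orbit $G\tau$. Thus $\tau$ is an isolated solution in that slice, and $G\tau$ is open in the set of superconformal vectors. That set is closed in a sphere, hence compact, so there are finitely many orbits.
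\end{proof}

Each $G_k$ has only finitely many abelian anyons, so this proves the last sentence of the Theorem.

\subsection{Uniqueness and automorphisms for the root lattice examples}\label{unique.roots}

Suppose $V_\ev$ is in one of the first three rows of the table. It does not appear in \S\ref{subsec.rest}, so $(V,\tau)\cong(V(\Lambda),\tau_\Lambda)$ by \S\ref{subsec.spinfactor}. The table in \S\ref{exist.roots} shows that $V_\ev$ determines $\Lambda$. This proves uniqueness.

\begin{proposition}
For $\Lambda=\rA_m$ with $m\geq4$, $\rE_6$, or $\rE_7$, we have $\Aut_{N{=}1}(V(\Lambda))=2^m.\bigl(\rO(\Lambda)/\{\pm1\}\bigr)$.
\end{proposition}

\begin{proof}
In these cases $K_\ell$ is simple and is not isomorphic to any factor of $\Spin(m)_1$. So an automorphism of $V(\Lambda)$ restricts to automorphisms of $\Spin(m)_1$ and of $K_\ell$, which preserve the isomorphism classes of $\Fer(m)_\odd$ and $P$. By uniqueness of simple current extensions they extend to $\Fer(m)$ and $V_\Lambda$, each in two ways. Hence
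$$\Aut_{N{=}0}(V(\Lambda))=(\rO(m)\times C)/\langle(-1,\theta)\rangle,$$
where $C$ is the centralizer of $\theta$ in $\Aut(V_\Lambda)$.

A pair $(g,h)$ fixes $\sum_i\psi_i\otimes H_i$ exactly when $h$ preserves the Cartan subalgebra $\fa$ and $g$ is the matrix of $h|_\fa$ in the basis $H_i$. Thus $\Aut_{N{=}1}(V(\Lambda))=N_C(\fa)/\langle\theta\rangle$.

The normalizer of $\fa$ in $\Aut(V_\Lambda)$ is an extension of $\rO(\Lambda)$ by the maximal torus $T$, and $\theta$ is a lift of $-1$. The centralizer of $\theta$ meets $T$ in its $2$-torsion subgroup $2^m$. It maps onto $\rO(\Lambda)$, because all lifts of $-1$ are conjugate under $T$. So $N_C(\fa)=2^m.\rO(\Lambda)$.
\end{proof}

The groups $\rO(\Lambda)/\{\pm1\}$ are $S_{m+1}$, $\rU_4(2){:}2$, and $\Sp_6(2)$, respectively.

\subsection{Automorphism group for $\rE_{7,2}$}\label{auto.e7}

We use the following facts about $S=\rM_{21}$ from \cite{ATLAS}.
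\begin{itemize}
\item Its maximal subgroups have indices $21$, $56$, $120$, and $280$.
\item Its nontrivial representations have degree at least $20$. Those of its perfect double covers have degree at least $10$.
\item The group $\Out(S)=2\times S_3$ permutes the three characters of degree $35$ through its quotient $S_3$. Its central involution exchanges the two characters of degree $63$.
\item The normalizer of $\tilde S$ in $\SU(8)$ induces an outer automorphism of $S$, called $2_3$. (See also \cite[Table~I]{BNRT}.)
\end{itemize}

We also use the list of nonabelian finite simple subgroups of $\PE_7$, which depends on the classification of finite simple groups (\cite{GR,LS}; see \cite[Theorem~0]{Litterick}). The members of that list with order divisible by $20160$ are $\rM_{21}$, $A_8$, $A_9$, $\rJ_2$, $\Sp_6(2)$, and $\rO_8^+(2)$. Each of the last five, or a double cover of it, has a nontrivial irreducible representation of degree at most $8$. So \emph{a finite simple subgroup of $\PE_7$ that contains a copy of $\rM_{21}$ is isomorphic to $\rM_{21}$}.

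\begin{proposition}
The superconformal vector $\tau$ of \S\ref{exist.e7} has $\Aut_{N{=}1}(V)=\rM_{21}$.
\end{proposition}

\begin{proof}
We have $\Aut_{N{=}0}(V)=\PE_7\times\langle(-1)^f\rangle$. So $\Aut_{N{=}1}(V)$ projects isomorphically onto the stabilizer $A\subset\PE_7$ of $\{\pm\tau\}$. This is a finite group containing $S$.

An element of $\PE_7$ centralizing $S$ acts by a sign on each $U_j$. The sign on the Lie algebra $U_0$ is $+1$. The element then commutes with $\mathfrak{su}(8)$, so the signs on $U_1$ and $U_2$ agree. Thus the centralizer of $S$ is generated by the image $\iota$ of $I$. Since $\iota$ fixes $I$ and negates $J_\phi$, it is not in $A$. Hence $C_A(S)=1$.

Let $N$ be a minimal normal subgroup of $A$. We claim that $N=S$.

Suppose first that $N$ is abelian. Since $S$ does not centralize $N$, it has a nontrivial orbit on the characters of $N$ occurring in $\fe_7\otimes\bC$. The weight spaces in any such orbit sum to an $S$-submodule, of dimension $35$, $63$, $70$, $98$, or $133$. This dimension is divisible by the index of a maximal subgroup of $S$. So the submodule is $U_0\otimes\bC$, and it contains at least $21$ characters of $N$. All other orbits are then trivial, so $N$ acts by scalars on $U_1$ and on $U_2$. But then $U_0=[\fp,\fp]$ contains at most three characters of $N$, a contradiction.

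So $N=T^r$ with $T$ nonabelian simple. Some prime $p\geq5$ divides $|T|$. Since $p$ is not a torsion prime for $\PE_7$, elementary abelian $p$-subgroups lie in tori, and so $r\leq7$. Therefore $S$ normalizes each factor $T$. It acts on $T$ nontrivially because $C_A(S)=1$, and by inner automorphisms because $\Out(T)$ is solvable. Hence $T$ contains a copy of $S$, and so $T\cong S$.

If $T\neq S$, then $TS=T\times T'$ with $T'\cong S$. An irreducible representation of this product that is nontrivial on both factors has degree at least $400$. As $S$ has no fixed vectors, it follows that $\fe_7=\fm\oplus\fm'$, where $\fm$ and $\fm'$ are the subalgebras fixed by $T$ and by $T'$. Both are nonzero, since $T$ and $T'$ act faithfully. Every constituent of $\fm\otimes\fm'$ has degree at least $400$, so $[\fm,\fm']=0$. This contradicts the simplicity of $\fe_7$, and proves the claim.

Thus $A$ lies in the normalizer $\mathcal N$ of $S$ in $\PE_7$. The quotient $\mathcal N/(S\times\langle\iota\rangle)$ embeds into the stabilizer in $\Out(S)$ of the character of $\fe_7$. By the third fact above, this stabilizer has order at most $2$, and a nontrivial element of it exchanges $U_1$ and $U_2$. By the fourth fact, such an element is realized in $\SU(8)$. So $\mathcal N$ lies in the image of $\SU(8)$, and fixes $I$.

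Suppose that $g\in A\smallsetminus S$. Since $\iota\notin A$, the element $g$ exchanges $U_1$ and $U_2$. It fixes $I$ and preserves $\{\pm\tau\}$, so it fixes $J_\phi$, and hence all of $\operatorname{Im}\bH$. Therefore $\mu_1=\mu_2$ identically. By \eqref{eq.circle}, both vanish at $J_\phi$ for every $\phi$, and the proof in \S\ref{exist.e7} yields a circle of $S$-fixed superconformal vectors. By \S\ref{subsec.rigid}, its tangent vector at $\tau$ is $X\tau$ for a unique nonzero $X\in\fe_7$. Uniqueness makes $X$ an $S$-fixed vector, which is impossible. Hence $A=S$.
\end{proof}

\section{The $\rE_{8,2}$ case}\label{sec.e8}

We have neither constructed nor excluded an $N{=}1$ structure for $\rE_{8,2}$. We show here that a good enough approximate solution would give an exact one (\S\ref{subsec.gap}), and that the obstruction proposed in \cite{JF} does not hold (\S\ref{subsec.square}).

\subsection{A variational criterion}\label{subsec.gap}

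Let $V$ be as in Section~\ref{sec.list}. For $0\neq\tau\in R$, define
$$c(\tau)=\frac{9\,\|\tau\|^4}{2\,\|\tau_{(0)}\tau\|^2}.$$
By \eqref{eq.adj} and the Cauchy--Schwarz inequality, $c(\tau)\leq c$, with equality exactly on multiples of superconformal vectors. The next result is an odd analogue of the description of Virasoro vectors as critical points of a cubic form, due to Meyer--Neutsch and Miyamoto \cite{MN,Miyamoto}.

\begin{proposition}
Every critical point $\tau$ of $c(-)$ generates an $N{=}1$ super Virasoro algebra of central charge $c(\tau)$. If $c(\tau)>c-\frac12$ for some $\tau\in R$, then $V$ has a superconformal vector.
\end{proposition}

\begin{proof}
Put $Y=\frac12\tau_{(0)}\tau$. It is nonzero and real. It is quasiprimary, because $L_1\tau_{(0)}\tau=\tau_{(1)}\tau=0$. By \eqref{eq.skew} and \eqref{eq.adj}, the self-adjoint operator $Y_{(1)}$ is symmetric on $R$, and so preserves $R$. The same equations show that the gradient of $\|Y\|^2$, as a function of $\tau$, is $2Y_{(1)}\tau$.

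At a critical point we therefore have $Y_{(1)}\tau=\lambda\tau$, where $\lambda\|\tau\|^2=2\|Y\|^2>0$. Rescale $\tau$ so that $\lambda=\frac32$. The commutator formula gives $Y_{(0)}=\tau_{(0)}^2$. Together with skew-symmetry and $V_{1/2}=0$, this yields
$$Y_{(0)}\tau=2\tau_{(0)}Y=-2Y_{(0)}\tau+2\partial(Y_{(1)}\tau).$$
So $Y_{(0)}\tau=\partial\tau$, and hence $[Y_{(n+1)},Q_r]=(\frac n2-r)Q_{n+r}$, where $Q_r=\tau_{(r+1/2)}$. Applying this to $Y=\frac12Q_{-1/2}Q_{-3/2}\mathbf1$ gives $Y_{(1)}Y=2Y$ and $Y_{(2)}Y=0$. Thus $Y$ is a Virasoro vector, of central charge $2\|Y\|^2=\frac32\|\tau\|^2=c(\tau)$, and $\tau$ is its superpartner.

Now choose $\tau$ to maximize $c(-)$, which is possible by compactness of the unit sphere. The coset construction makes $\nu-Y$ a real Virasoro vector of central charge $c-c(\tau)$. A unitary Virasoro representation has central charge $0$ or at least $\frac12$ \cite{FQS}. So if the maximum exceeds $c-\frac12$, it equals $c$.
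\end{proof}

For $\rE_{8,2}$ we have $c=15\frac12$, which gives:

\begin{corollary}
The SVOA with even subalgebra $\rE_{8,2}$ has an $N{=}1$ structure if and only if some real $\tau\in\mathbf{3875}$ satisfies $\|\tau_{(0)}\tau\|^2<\frac3{10}\|\tau\|^4$. \qed
\end{corollary}

\subsection{Real vectors of square zero}\label{subsec.square}

A superconformal vector satisfies $\tau\star\tau=0$, where $\star$ is the $\rE_8$-invariant commutative product on $\mathbf{3875}$. The conjectured nonexistence for $\rE_{8,2}$ is motivated in \cite[\S6.4]{JF} by the expectation that this equation has no nonzero real solution. It does have one.

Over $\Spin(16)$ we have $\mathbf{3875}=\mathbf{135}\oplus\mathbf{1820}\oplus\mathbf{1920}$. The summands are the traceless symmetric matrices, $\Alt^4(\mathbf{16})$, and a spinorial module. The vectors fixed by $\Spin(8)\times\Spin(8)$ form a line, spanned by $\sigma=\diag(1^8,(-1)^8)\in\mathbf{135}$. So $\sigma\star\sigma$ is a multiple of $\sigma$. An element of $\Spin(16)$ exchanging the two copies of $\bR^8$ negates $\sigma$ and fixes $\sigma\star\sigma$. Hence $\sigma\star\sigma=0$.

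This $\sigma$ is not superconformal, since its stabilizer is infinite. It shows that a proof of nonexistence must also use the component of $\tau_{(0)}\tau$ in $\mathbf{27000}$.

\end{document}
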